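\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}
\def\m{\mathfrak{m}}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\OP{{\rm OP}}
\def\ncint{{\int\!\!\!\!\!\!-}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Weyl's Law and the Reconstruction of Manifolds\\ without the first order condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every regular, finitely summable and orientable spectral triple obeys Weyl's law with H\"ormander's sharp remainder. The algebra may be noncommutative, and the first order condition is not assumed. For commutative algebras we show that the axioms other than first order, with an antisymmetric orientation cycle, force the spectrum to be a smooth manifold outside a closed null set. This set is empty exactly when the orientation is given at each point by a single Jacobian. This yields a spectral characterization of manifolds in which the Dirac operator may be nonlocal.
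\end{abstract}

\maketitle

\section{Introduction}

In noncommutative geometry a space is described by an algebra $\A$ of operators in a Hilbert space $\H$, and its metric by a self-adjoint operator $D$ in $\H$. Such a spectral triple can encode very wild objects. Those which deserve to be called manifolds of dimension $p$ were singled out by Connes \cite{C96} through a short list of conditions. The first five are dimension, first order, regularity, orientability, and finiteness with absolute continuity. Two facts support this list. For commutative $\A$ a slightly stronger form of it leads back to ordinary manifolds \cite{C13}. Moreover, in the examples, the number of eigenvalues of $|D|$ below a given energy, which is the simplest form of the spectral action \cite{CC}, begins with a volume term.

The first order condition, which for commutative $\A$ reads
\begin{equation}\label{first}
[[D,a],a']=0,\qquad a,a'\in\A,
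\end{equation}
is the one that expresses locality, and important examples violate it. It fails for the Dirac operator on the quantum group $SU_q(2)$ \cite{DLSSV}, and it is given up in passing from the Standard Model to the Pati--Salam model \cite{PS}. Chamseddine, Connes and van Suijlekom \cite{CCS} showed that gauge theory survives its removal, since inner fluctuations can be defined without it. This leaves open how much geometry survives, and in particular whether the two facts above remain true.

The reconstruction arguments in \cite{RV,C13,Cacic} rest on \eqref{first}, which turns the commutators $[D,a]$ into bundle maps and produces vector fields. As for the eigenvalues, the sharp Weyl law for elliptic operators \cite{Hor} is proved with a parametrix for the wave equation, and an abstract spectral triple offers no such tool. The closest abstract result we know is the heat trace form of Connes' character theorem due to Sukochev and Zanin \cite[Theorem 1.2.2]{SZ}. For an orientable triple it gives the leading term of Weyl's law by a Tauberian argument, but it does not control the number of eigenvalues in an interval of unit length. In the semiclassical Weyl laws of \cite{MSZ,Ponge}, spectral asymptotics weighted by elements of $\A$ are a hypothesis.

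We prove the following, without using the first order condition.
\begin{itemize}
\item Let $(\A,\H,D)$ be regular, finitely summable and orientable in dimension $p$, and let $P_\lambda$ be the spectral projection of $|D|$ for $[0,\lambda]$. Then
\begin{equation}\label{weylintro}
\tr(MP_\lambda)=\tau(M)\lambda^p+O(\|M\|\lambda^{p-1})
\end{equation}
for all $M$ in the commutant of $\A$, with $\tau$ a faithful normal positive functional. For real spectral triples the same holds for all $M$ in the weak closure of $\A$ (Theorem \ref{weyl}).
\item Let $\A$ be commutative, and assume the other four conditions, with an antisymmetric orientation cycle as in \cite{C13}. Then the spectrum of $\A$ is a smooth oriented $p$-manifold outside a closed set of measure zero. A point is smooth if and only if the orientation can be expressed at that point by a single Jacobian, as a volume form always can. When this holds at every point, $\A$ is the algebra of smooth functions on a closed manifold (Theorem \ref{recon}).
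\end{itemize}
The second result contains the reconstruction theorem \cite[Theorem 1.1]{C13}, and it also applies to the higher Heisenberg relation of \cite{CCM} (Corollary \ref{cases}). We have not been able to decide whether the exceptional null set is always empty.

Both results have one source. We extract from the orientation cycle operators $B_j$ and elements $x_j\in\A$ which satisfy, up to controlled errors,
$$
\sum_j[B_j,x_j]=p,\qquad \sum_jB_j[|D|,x_j]=|D| .
$$
These are the two basic properties of the Euler vector field of a $p$-dimensional momentum space: its divergence is $p$, and the energy is homogeneous of degree one for it. Under the trace they give \eqref{weylintro}. Paired with distributions supported at a point, they give a monotonicity formula, from which we derive Taylor's formula for the elements of $\A$. This use of commutators is in the spirit of Mourre's method \cite{Mourre} and of Melrose's estimates at radial points \cite{Melrose}.

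We first treat general algebras and then commutative ones. We end with a model on the two-torus which satisfies our hypotheses, although no bounded perturbation of it satisfies \eqref{first}.

\section{Orientability and Weyl's law}

Let $(\A,\H,D)$ be a spectral triple, with $\A$ a unital involutive algebra of operators in $\H$, and fix an integer $p\geq1$. For even $p$ we are given a grading $\gamma$ which commutes with $\A$ and anticommutes with $D$. For odd $p$ we put $\gamma=1$. We write
$$
\Lambda=(1+D^2)^{1/2},\qquad F=D\Lambda^{-1},\qquad da=[D,a],\qquad\delta(T)=[\Lambda,T].
$$
The Sobolev space $\H_s$ has norm $\|\xi\|_s=\|\Lambda^s\xi\|$, and $\H_\infty=\bigcap\H_s$, $\H_{-\infty}=\bigcup\H_s$. We let $\OP^0$ be the intersection of the domains of the powers of $\delta$, and $\OP^r=\OP^0\Lambda^r$. By \cite[Appendix B]{CM}, $\OP^r$ maps $\H_s$ to $\H_{s-r}$, one has $\OP^r\OP^s\subset\OP^{r+s}$, and $\Lambda T\Lambda^{-1}-T\in\OP^{-1}$ for $T\in\OP^0$. The signs $\lesssim$, $\gtrsim$ and $\asymp$ denote one-sided and two-sided inequalities up to positive constants.

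We assume throughout that the triple is {\em regular}, meaning that $a,da\in\OP^0$ for all $a\in\A$. We call it {\em real} if it comes with an antiunitary $J$ which commutes up to sign with $D$ and $\gamma$, and such that $J\A J^{-1}$ commutes with $\A$. In that case we let $\B$ be the algebra generated by $\A$ and $J\A J^{-1}$, and otherwise we let $\B=\A$. In both cases $\B\subset\OP^0$ commutes with $\gamma$, and $[F,a]=(da-F\delta(a))\Lambda^{-1}\in\OP^{-1}$ for $a\in\B$.

\subsection{Orientation cycles and inner fluctuations}

For a Hochschild chain $c=\sum a_0\otimes a_1\otimes\dots\otimes a_p$, with $a_0\in\B$ and the other entries in $\A$, put $\pi_D(c)=\sum a_0\,da_1\cdots da_p$. We write $T\equiv T'$ when $T-T'$ lies in the linear span $[\OP^0,\A]$ of commutators. We say that the triple is {\em oriented} by a Hochschild cycle $c$ if
\begin{equation}\label{orient}
\gamma\,\pi_D(c)\equiv1 .
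\end{equation}
The orientability axiom of \cite{C96} asks for equality, and so implies \eqref{orient}.

An operator valued Hochschild cochain $\varphi$ pairs with a chain of the same degree by $\langle\varphi,c\rangle=\sum a_0\varphi(a_1,a_2,\dots)$. If $c$ has degree $p$ and $\varphi$ has degree $p-1$, the definitions of the Hochschild boundary and coboundary $b$ give
\begin{equation}\label{cap}
\langle b\varphi,c\rangle-\langle\varphi,bc\rangle=(-1)^p\sum[a_0\varphi(a_1,\dots,a_{p-1}),a_p].
\end{equation}
So, modulo commutators with $\A$, the pairing of a cocycle with a cycle depends only on their classes. We write cup products by juxtaposition, so that $\pi_D(c)=\langle d^p,c\rangle$.

The inner fluctuations of \cite{CCS} have the form $D+\sum a_i\hat a_j[D,a'_i\hat a'_j]$, with $\hat a=JaJ^{-1}$. They differ from $D$ by an element of $\OP^0$, and the weak form \eqref{orient} of orientability is stable under them.

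\begin{prop}\label{stable}
Let $K=K^*\in\OP^0$, with $K$ odd when $p$ is even. Then $D'=D+K$ is regular, it has the same spaces $\H_\infty$ and $\OP^0$ as $D$, and $\pi_{D'}(c)\equiv\pi_D(c)$ for every cycle $c$.
\end{prop}
\proof
Since $K$ preserves each $\H_s$, the $k$-th powers of $D$ and $D'$ have the same domain, by induction on $k$. An operator $T$ lies in $\OP^0$ if and only if, for all integers $k\geq 0$ and $s$, its $k$-fold commutator with $D^2$ is bounded from $\H_s$ to $\H_{s-k}$ (see \cite[Appendix B]{CM} and \cite[\S13]{C13}). As $D'^2-D^2\in\OP^1$, the commutator with $D'^2$ maps $\OP^r$ to $\OP^{r+1}$. Hence $\OP^0(D)\subset\OP^0(D')$, and equality holds by symmetry. Finally, the $\OP^0$-valued cocycles $[D',\cdot]$ and $[D,\cdot]$ differ by a coboundary. So do their $p$-th powers, and \eqref{cap} applies.
\endproof

\subsection{The Euler field}

The cohomological step in the next lemma is of the kind used in the proofs of the character theorem, in particular in \cite[\S4.1]{CRSZ}. There it serves to compute a singular trace. We keep it as an identity between operators.

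\begin{lma}\label{euler}
Let $c$ be a Hochschild $p$-cycle whose last entries $a_p$ are linear combinations of finitely many self-adjoint $x_j\in\A$, and let $T=\gamma\pi_D(c)$. There are $B_j\in\OP^1$ such that
\begin{align}
\sum_j[B_j,x_j]&=pT,\label{div}\\
\sum_jB_j\delta(x_j)\Lambda^{-1}&\in\tfrac12(T+FTF)+[\OP^0,\A]+\OP^{-1}.\label{hom}
\end{align}
\end{lma}
\proof
The coboundary of the cochain $\gamma D\,d^{p-1}$ is $-\gamma d^p$. Thus \eqref{cap} gives $pT=\sum[B,a_p]$, with one operator
$$
B=(-1)^{p-1}p\,a_0\gamma D\,da_1\cdots da_{p-1}
$$
for each term of $c$. Expanding $a_p$ in the $x_j$ defines the $B_j$ and proves \eqref{div}.

For \eqref{hom} we work in the algebra $\cS=\OP^0/\OP^{-1}$. There $F$ commutes with $\B$, and $F^2=1$, $F\gamma=(-1)^{p-1}\gamma F$. The left side of \eqref{hom} becomes
\begin{equation}\label{lhs}
(-1)^{p-1}p\,\langle\gamma Fd^{p-1}\delta,c\rangle .
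\end{equation}
From $D\,da+da\,D=\Lambda\delta(a)+\delta(a)\Lambda$ we get the relation $Fd+dF=2\delta$ between $\cS$-valued cocycles. It implies $F\delta=\delta F$ and $FdF=2F\delta-d$.

Now $\delta$ is a derivation of the whole algebra $\cS$. Hence, for any $1$-cocycle $\eta$, the coboundary of $a\mapsto\delta(\eta(a))$ is minus the sum of the cup products $\delta\eta$ and $\eta\delta$. In the cohomology ring $H^*(\A,\cS)$ we therefore have $\delta\delta=0$ and $\delta d=-d\delta$. It follows that $F\delta$ has square zero in this ring, and that it commutes with $d$:
$$
d\,F\delta=(2\delta-Fd)\delta=-Fd\delta=F\delta\,d .
$$
The binomial formula now gives
$$
F\gamma d^pF=(-1)^{p-1}\gamma(2F\delta-d)^p=-\gamma d^p+2p\,\gamma F\delta d^{p-1}
=-\gamma d^p+2(-1)^{p-1}p\,\gamma Fd^{p-1}\delta .
$$
Pairing with $c$ shows that \eqref{lhs} equals $\frac12(T+FTF)$ modulo $[\cS,\A]$.
\endproof

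From now on the triple is oriented by $c$. Conjugation by $F$ preserves $[\OP^0,\A]+\OP^{-1}$. So there are finitely many self-adjoint $w_k\in\A$, and $R_k,R_k',Q\in\OP^0$, such that
\begin{equation}\label{two}
p=\sum_j[B_j,x_j]+\sum_k[R_k,w_k],\qquad
\Lambda=\sum_jB_j\delta(x_j)+\sum_k[R'_k,w_k]\Lambda+Q .
\end{equation}
For a function $g$ on $[1,\infty)$, write $g$ and $g'$ also for $g(\Lambda)$ and $g'(\Lambda)$. Multiply the two equations on the right by $g$ and $g'$ respectively, and add. This gives our basic identity
\begin{equation}\label{basic}
pg+\Lambda g'=\sum_j[B_jg,x_j]+\sum_k[R_kg+R'_k\Lambda g',w_k]+E(g),
\end{equation}
where
$$
E(g)=Qg'-\sum_jB_j\big([g,x_j]-\delta(x_j)g'\big)-\sum_k\big(R_k[g,w_k]+R'_k[\Lambda g',w_k]\big).
$$

We shall often take $g=L^{-2n}$, where $L=\Lambda+\lambda$ with $\lambda\geq1$, and $n$ is a positive integer. Say that a family $T$ depending on $\lambda$ has {\em order} $r$ if $L^sTL^{-s-r}$ is bounded uniformly in $\lambda$ for each integer $s$. Since $[L,\cdot]=\delta$, we have for $s\geq 0$
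\begin{equation}\label{calc}
L^sT=\sum_j\binom sj\delta^j(T)L^{s-j},\qquad[L^{-1},T]=-\delta(T)L^{-2}+L^{-1}\delta^2(T)L^{-2}.
\end{equation}
So elements of $\OP^0$ have order $0$, while $\lambda$ and the elements of $\OP^1$ have order $1$. Moreover $[L^{-r},T]+r\delta(T)L^{-r-1}$ has order $-r-2$ for $T\in\OP^0$ and integers $r\geq1$. Thus $E(L^{-2n})$ has order $-2n-1$. For $g=L^{-2n}$ we obtain
\begin{equation}\label{resolvent}
\lambda\partial_\lambda\big(\lambda^{2n-p}L^{-2n}\big)=-\lambda^{2n-p}(pg+\Lambda g'),\qquad\|L^nE(g)L^n\|\lesssim\lambda^{-1}.
\end{equation}

\subsection{Counting eigenvalues}

\begin{thm}\label{weyl}
Let $(\A,\H,D)$ be regular and oriented by a Hochschild $p$-cycle, and assume that some power of $\Lambda^{-1}$ is of trace class. Then there are a faithful normal positive functional $\tau$ on the commutant $\A'$ and a constant $C$ such that
$$
|\tr(MP_\lambda)-\tau(M)\lambda^p|\leq C\|M\|\lambda^{p-1},\qquad M\in\A',\ \lambda\geq1 .
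$$
If the triple is real, the same statement holds for $\A''$ in place of $\A'$.
\end{thm}
\proof
Let $e_m$ be an orthonormal basis with $\Lambda e_m=\lambda_me_m$. If $M\in\A'$, $a\in\A$ and $T$ is of trace class, then $\tr(M[T,a])=0$. So the commutators in \eqref{basic} will not contribute.

{\em The order of growth.} Take $n>p$ with $\Lambda^{1-2n}$ of trace class. For $0\leq M\in\A'$ put $\Phi_M(\lambda)=\lambda^{2n-p}\tr(L^{-n}ML^{-n})$. By \eqref{basic} and \eqref{resolvent} we have $|\Phi_M'|\lesssim\lambda^{-2}\Phi_M$. Hence
\begin{equation}\label{growth}
\Phi_M(\lambda)\asymp\Phi_M(1),\qquad\lambda\geq1 .
\end{equation}
For $M=1$ this gives $\tr P_\lambda=O(\lambda^p)$.

{\em The error term.} Let $g$ be smooth and vanish for large $s$. Put
$$
G(s)=|g'(s)|+s|g''(s)|,\qquad G^*(t)=\sup_{s\geq1}G(s)(1+|s-t|)^{-p-2}.
$$
If $x\in\A$ has matrix $(x_{lm})$, the $l$-th coordinate of $\Lambda([g,x]-\delta(x)g')e_m$ is
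$$
\lambda_l\,x_{lm}\big(g(\lambda_l)-g(\lambda_m)-(\lambda_l-\lambda_m)g'(\lambda_m)\big).
$$
For $s$ between $\lambda_l$ and $\lambda_m$ we have $\lambda_l\leq s(1+|\lambda_l-\lambda_m|)$. By Taylor's formula, this coordinate has modulus at most $|x_{lm}|(1+|\lambda_l-\lambda_m|)^{p+5}G^*(\lambda_m)$. For every $k$, the sum $\sum_l|x_{lm}|^2|\lambda_l-\lambda_m|^{2k}=\|\delta^k(x)e_m\|^2$ is bounded in $m$. Also $B_j\Lambda^{-1}$ is bounded. The other terms of $E(g)$ are treated in the same way with the mean value theorem. We find $\|E(g)e_m\|\lesssim G^*(\lambda_m)$, which bounds the trace norm of $E(g)$. Thus
\begin{equation}\label{traceineq}
\big|\tr\big(M(pg+\Lambda g')\big)\big|\lesssim\|M\|\sum_mG^*(\lambda_m),\qquad M\in\A',
\end{equation}
with a constant independent of $g$.

{\em Intervals of bounded length.} Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[2,\infty)$, with $-\chi'\geq1/4$ on $[0,1]$. For $h\geq1$ let $n_k$ be the number of $\lambda_m$ in $[kh,(k+1)h)$. Apply \eqref{traceineq} with $M=1$ and $g(s)=\chi(s/h-k)$, where $k\geq1$. Then $\tr g\lesssim(kh)^p$ and $-\tr(\Lambda g')\geq kn_k/4$. Moreover $G\lesssim k/h$, and $G$ is supported in $[(k-1)h,(k+2)h]$. Dividing by $k$ we get
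$$
n_k\leq C_h(1+k)^{p-1}+\frac{C}{h}\sum_{j\geq0}(1+|j-k|)^{-p-2}\,n_j ,
$$
where $C$ does not depend on $h$. After enlarging $C_h$ this holds for $k=0$ too. The convolution on the right is bounded for the norms $\sup_k(1+k)^{-q}|n_k|$ with $q=p$ and $q=p-1$. Choose $h$ so large that $C/h$ times this operator has norm less than $1$ in both cases. We already know that $n_k=O(k^p)$, so iterating the inequality gives $n_k=O(k^{p-1})$. In other words,
\begin{equation}\label{window}
\#\{m:\lambda\leq\lambda_m\leq\lambda+1\}=O(\lambda^{p-1}).
\end{equation}

{\em The remainder.} Put $I(\lambda)=p\int_0^\infty\chi(s-\lambda)s^{p-1}ds=\lambda^p+O(\lambda^{p-1})$. For $2\leq\lambda\leq\kappa\leq2\lambda$ let
$$
f(s)=\frac{\chi(s-\lambda)}{I(\lambda)}-\frac{\chi(s-\kappa)}{I(\kappa)},\qquad g(s)=s^{-p}\int_0^st^{p-1}f(t)\,dt .
$$
Then $pg+sg'=f$. The function $g$ is constant for $s\leq\lambda-1$ and zero for $s\geq\kappa+2$, and $f$, $f'$ and $g$ are $O(\lambda^{-p})$. Since $sg''=f'-(p+1)g'$, we have
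$$
G\lesssim\lambda^{-p-1}1_{[\lambda-1,\kappa+2]}+|f'| ,
$$
and $f'$ is supported in two intervals of length $3$. By \eqref{window} the sum in \eqref{traceineq} is $O(1/\lambda)$. Thus $\tr(M\chi(\Lambda-\lambda))/I(\lambda)$ changes by $O(\|M\|/\lambda)$ between $\lambda$ and $\kappa$. Summing over dyadic intervals, we see that it has a limit $\tau(M)$, from which it differs by $O(\|M\|/\lambda)$. By \eqref{window} the trace norm of $\chi(\Lambda-\lambda)-P_\lambda$ is $O(\lambda^{p-1})$. This proves the estimate.

The functional $\tau$ is a norm limit of normal positive functionals, so it is normal and positive. If $M\geq0$ and $\tau(M)=0$, the estimate gives $\Phi_M(\lambda)=O(1/\lambda)$, and then $M=0$ by \eqref{growth}. In the real case $M\mapsto JM^*J^{-1}$ maps $\A''$ into $\A'$ and preserves $\tr(MP_\lambda)$.
\endproof

The remainder cannot be improved, since the eigenvalues of the Dirac operator on the round sphere have multiplicities of order $\lambda^{p-1}$. The Dixmier trace of $M\Lambda^{-p}$ can be computed from its diagonal entries in the basis $e_m$ \cite[\S2.4]{CRSZ}, so that $\tau(M)=\ncint M\Lambda^{-p}$. In the real case the theorem also gives
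$$
\tr(ae^{-tD^2})=\Gamma(1+p/2)\,t^{-p/2}\big(\tau(a)+O(t^{1/2})\big)
$$
for all $a$ in the norm closure of $\A$. This is the Condition (H) assumed in \cite{Ponge}, which is therefore a consequence of the axioms.

\begin{corl}
Under the hypotheses of Theorem \ref{weyl}, let $D'$ be any inner fluctuation of $D$, and let $f$ be a compactly supported function of bounded variation on $[0,\infty)$. Then
$$
\tr f(|D'|/\lambda)=p\,\tau(1)\,\lambda^p\int_0^\infty f(s)s^{p-1}ds+O(\lambda^{p-1}),\qquad\tau(1)>0 .
$$
\end{corl}
\proof
The ordered eigenvalues of $|D'|$ and $|D|$ differ by at most $\|D'-D\|$. So $|D'|$ obeys the same Weyl law as $|D|$, and we integrate it against $f$ by parts.
\endproof

\section{Commutative algebras and manifolds}

In this section $\A$ is commutative. We assume the conditions of \cite{C13} other than first order, in the following form.
\begin{itemize}
\item The $n$-th eigenvalue of $\Lambda^{-1}$ is $O(n^{-1/p})$.
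\item The triple is regular.
\item It is oriented by a cycle $c$ with entries in $\A$ which is antisymmetric in the last $p$ entries.
\item As a module, $\H_\infty=e\A^m$ for some $e=e^*=e^2\in M_m(\A)$, and $\langle\xi,\eta\rangle=\ncint(\xi|\eta)\Lambda^{-p}$, where $(\xi|\eta)=\sum\xi_i^*\eta_i$.
\end{itemize}
The following facts are proved in \cite[\S2]{C13}, by arguments which use neither first order nor orientability. The norm closure of $\A$ is $C(X)$, with $X$ compact and metrizable. The seminorms $\|\delta^k(a)\|$ make $\A$ a Fr\'echet algebra, on which $\|da\|$ is continuous, and the isomorphism $\H_\infty=e\A^m$ is topological. For an $N$-tuple $z$ of self-adjoint elements,
\begin{equation}\label{exp}
\|\delta^k(e^{it\cdot z})\|\lesssim(1+|t|)^k,\qquad t\in\R^N .
\end{equation}
By Fourier inversion, $f\mapsto f(z)$ is then a continuous map $C^\infty(\R^N)\to\A$. Finally $\H=L^2(X,\mu,S)$, where $\mu$ is the measure $a\mapsto\ncint a\Lambda^{-p}$ and $S\subset X\times\C^m$ is the range of $e$. Since $C(X)$ acts faithfully, $\mu$ has full support and no fibre $S_y$ is zero.

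For $x=(x^1,\dots,x^p)\in\A^p$ we define the {\em Jacobian}
$$
\Jac(x)=i^{p(p+1)/2}\,\gamma\sum_\sigma{\rm sign}(\sigma)\,dx^{\sigma(1)}\cdots dx^{\sigma(p)}\in\OP^0 .
$$
It is self-adjoint when the $x^j$ are. Antisymmetrization maps K\"ahler forms to Hochschild homology \cite[1.3.12]{Loday}. So by \eqref{cap}, $\Jac$ is a derivation in each variable modulo $[\OP^0,\A]$. Orientability reads
\begin{equation}\label{sumjac}
\sum_\alpha h_\alpha\Jac(x_\alpha)\equiv1 .
\end{equation}
By multilinearity, and by taking adjoints, we may assume that all $x_\alpha^j$ and $h_\alpha\in\A$ are self-adjoint.

Call $y\in X$ {\em smooth} if some $p$-tuple $x$ of self-adjoint elements maps a neighborhood of $y$ homeomorphically onto an open subset of $\R^p$, and every $a\in\A$ is a smooth function of $x$ there. The set $X_0$ of smooth points is open and is a smooth $p$-manifold. By the functional calculus, $C_c^\infty(X_0)\subset\A$. We let $\m_y\subset\A$ be the ideal of functions vanishing at $y$, and we put
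$$
\J_y=\m_y\OP^0+\OP^0\m_y ,
$$
where products denote linear spans. Note that $[\OP^0,\A]\subset\J_y$.

\begin{thm}\label{recon}
$(i)$~The manifold $X_0$ is orientable and has full measure in $X$. In particular it is dense.

$(ii)$~A point $y$ lies in $X_0$ if and only if there are self-adjoint $x^1,\dots,x^p\in\A$ with
\begin{equation}\label{single}
\Jac(x^1,\dots,x^p)-1\in\J_y .
\end{equation}
Hence $\A$ is the algebra of smooth functions on a closed oriented $p$-manifold if and only if \eqref{single} can be solved at every point.
\end{thm}

Let $\cT_y$ be the real vector space of continuous point derivations $\zeta$ of $\A$ at $y$ which are real on self-adjoint elements. We shall show that $\dim\cT_y\leq p$ almost everywhere and wherever \eqref{single} holds, and that this inequality makes $y$ smooth.

\subsection{A monotonicity formula}

For $\ell\in\H_{-n}$ and $\lambda\geq1$ put
$$
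|\ell|_{n,\lambda}=\lambda^{n-p/2}\|(\Lambda+\lambda)^{-n}\ell\| .
$$
This is nonincreasing in $n$, and $|\ell|_{n,1}\asymp\|\ell\|_{-n}$. Call a finite tuple $z$ of self-adjoint elements of $\A$ {\em admissible} if it contains the $x_j$ and $w_k$ of \eqref{two} and the $x^j_\alpha$ of \eqref{sumjac}. The norm of a tuple of vectors means the sum of their norms.

\begin{lma}\label{mono}
For each integer $n\geq2$, uniformly in $y\in X$, $\ell\in\H_{1-n}$ and $\lambda\geq1$,
\begin{equation}\label{monoineq}
\big|\partial_\lambda|\ell|_{n,\lambda}\big|\lesssim\lambda^{-2}|\ell|_{n,\lambda}+\sum_j|(x_j-x_j(y))\ell|_{n-1,\lambda}+\lambda^{-1}\sum_k|(w_k-w_k(y))\ell|_{n,\lambda}.
\end{equation}
Consequently, for admissible $z$,
\begin{equation}\label{gronwall}
|\ell|_{n,\lambda}\lesssim\|\ell\|_{-n}+\int_1^\lambda|(z-z(y))\ell|_{n-1,\kappa}\,d\kappa .
\end{equation}
\end{lma}
\proof
With $g=L^{-2n}$, \eqref{resolvent} gives $\lambda\partial_\lambda|\ell|^2_{n,\lambda}=-\lambda^{2n-p}\langle\ell,(pg+\Lambda g')\ell\rangle$. We insert \eqref{basic}, subtracting from $x_j$ and $w_k$ their values at $y$ inside the commutators. The family $B_jg$ has order $1-2n$, and $R_kg+R'_k\Lambda g'$ has order $-2n$. Estimating the two halves of each commutator separately, we bound $|\langle\ell,(pg+\Lambda g')\ell\rangle|$ by a constant times
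$$
\|L^{-n}\ell\|\Big(\sum_j\|L^{1-n}(x_j-x_j(y))\ell\|+\sum_k\|L^{-n}(w_k-w_k(y))\ell\|+\lambda^{-1}\|L^{-n}\ell\|\Big).
$$
This gives \eqref{monoineq}. Gronwall's lemma then gives \eqref{gronwall}, because $\lambda^{-2}$ is integrable.
\endproof

For $v\in S_y$ define $\ell_v\in\H_{-\infty}$ by $\langle\ell_v,\eta\rangle=(v|\eta(y))$. Every $\eta\in\H_\infty$ with $\eta(y)=0$ lies in $\m_y\H_\infty$. So the $\ell_v$ are exactly the elements of $\H_{-\infty}$ killed by $\m_y$, and we identify $S_y$ with this subspace.

The supremum norm is continuous on $\H_\infty$, and the embeddings between different Sobolev spaces are compact. So there is an integer $s_0\geq p$ for which $v\mapsto\ell_v$ is norm continuous from $S$ to $\H_{-s_0}$. In particular the elements of $\H_{s_0}$ are continuous sections, and $\|\ell_v\|_{-n}\asymp|v|$ for $n\geq s_0$ by compactness. For $\ell=\ell_v$ only the first term on the right of \eqref{monoineq} is present. Hence, for each $n>s_0$,
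\begin{equation}\label{delta}
|\ell_v|_{n,\lambda}\asymp|v|\qquad\text{uniformly in }v\in S\text{ and }\lambda\geq1,
\end{equation}
and $|\ell_v|_{n,\lambda}$ converges as $\lambda\to\infty$, uniformly for bounded $v$.

\subsection{Taylor's formula}

\begin{lma}\label{taylor}
There is an admissible tuple $z=(z_1,\dots,z_N)$ with the following properties.

$(i)$~For every $y\in X$, the kernel of $z-z(y)$ in $\H_{-\infty}$ is $S_y$. In particular $z:X\to\R^N$ is injective.

$(ii)$~For every $k\geq 1$ there is a continuous seminorm $q_k$ on $\A$ such that, for all $a\in\A$ and $y\in X$, some polynomial $P$ of degree less than $k$, with coefficients bounded by $q_k(a)$, satisfies
$$
|a(y')-P(z(y')-z(y))|\leq q_k(a)\,|z(y')-z(y)|^k,\qquad y'\in X .
$$
\end{lma}
\proof
$(i)$~Let $z$ be any admissible tuple, let $\sigma\geq s_0$ be an integer, and put $n=\sigma+3$. For $\ell\in\H_{-\sigma}$ we have $|\ell|_{n-1,\kappa}\leq\kappa^{\sigma-p/2}\|\ell\|_{-\sigma}$. So \eqref{gronwall} gives
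$$
\|1_{[1,\lambda]}(\Lambda)\ell\|\leq2^n\lambda^{p/2}|\ell|_{n,\lambda}\lesssim\lambda^{\sigma+1}\big(\|\ell\|_{-\sigma-3}+\|(z-z(y))\ell\|_{-\sigma}\big).
$$
Summing over dyadic $\lambda$ with weights $\lambda^{-\sigma-2}$, we get, uniformly in $y$,
\begin{equation}\label{fredholm}
\|\ell\|_{-\sigma-2}\lesssim\|\ell\|_{-\sigma-3}+\|(z-z(y))\ell\|_{-\sigma},\qquad\ell\in\H_{-\sigma}.
\end{equation}

Let $K_y(z)$ be the kernel of $z-z(y)$ in $\H_{-\infty}$. For $\ell\in K_y(z)$, \eqref{gronwall} with $n$ large gives $\|1_{[1,\lambda]}(\Lambda)\ell\|=O(\lambda^{p/2})$, so that $\ell\in\H_{-\sigma}$. By \eqref{fredholm}, the vectors of $\bigcup_yK_y(z)$ of norm one in $\H_{-\sigma-3}$ form a relatively compact subset of that space. Hence $\dim K_y(z)$ is finite. Taking limits of orthonormal bases shows that it is upper semicontinuous in $y$.

The finite dimensional spaces $K_y(z)$ decrease as $z$ is enlarged, and their intersection is $S_y$. So for a given $y$ some $z$ has $K_y(z)=S_y$. The same equality then holds at all nearby points, by semicontinuity and because the rank of $S$ is locally constant. As $X$ is compact, one tuple $z$ works at all points. If $z(y)=z(y')$, then $S_y=S_{y'}$ in $\H_{-\infty}$, and so $y=y'$.

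$(ii)$~We claim that, uniformly in $y$ and $\ell\in\H_{-\sigma}$,
\begin{equation}\label{dist}
\inf_{v\in S_y}\|\ell-\ell_v\|_{-\sigma-2}\lesssim\|(z-z(y))\ell\|_{-\sigma}.
\end{equation}
Otherwise there are $y_i\to y$ and $\ell_i\in\H_{-\sigma}$, of norm one and orthogonal to $S_{y_i}$ in $\H_{-\sigma-2}$, with $\|(z-z(y_i))\ell_i\|_{-\sigma}\to0$. A subsequence converges weakly in $\H_{-\sigma-2}$ and in norm in $\H_{-\sigma-3}$. Its limit is nonzero by \eqref{fredholm}. It lies in $K_y(z)=S_y$, and it is orthogonal to $S_y$ by the continuity of $v\mapsto\ell_v$. This is a contradiction.

Let $\eta\in\H_{\sigma+2}$ vanish at $y$. By \eqref{dist}, $(z-z(y))\ell\mapsto\langle\ell,\eta\rangle$ is a well defined bounded functional on a subspace of $\H_{-\sigma}^N$. Extending it and using duality, we can write
\begin{equation}\label{divide}
\eta=\sum_j(z_j-z_j(y))\eta_j,\qquad\|\eta_j\|_\sigma\lesssim\|\eta\|_{\sigma+2}.
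\end{equation}

To pass from sections to functions, let $\xi_1,\dots,\xi_m\in\H_\infty$ be the columns of $e$. Let $\A_\sigma$ be the space of functions $\sum_i(\xi_i|\eta_i)$ with $\eta_i\in\H_\sigma$. Its quotient norm dominates a multiple of the supremum norm. The rank $r=\sum_i(\xi_i|\xi_i)$ of $S$ is invertible in $\A$, and $a=\sum_i(\xi_i|ar^{-1}\xi_i)$, so $\A$ embeds continuously in $\A_\sigma$. Every $f\in\A_{\sigma+2}$ can be written, uniformly in $y$, as
$$
f=f(y)+\sum_j(z_j-z_j(y))f_j,\qquad\|f_j\|_{\A_\sigma}\lesssim\|f\|_{\A_{\sigma+2}}.
$$
For the finitely many functions $f=(\xi_k|\xi_l)$, this follows by applying \eqref{divide} to $(f-f(y))r^{-1}\xi_i$. The general case reduces to these, by applying \eqref{divide} to the sections $\eta_i-\sum_l(\xi_l|\eta_i)(y)\,\xi_l$, which vanish at $y$. Iterating $k$ times, starting from $\A_{s_0+2k}$, gives $(ii)$.
\endproof

We fix this tuple and identify $X$ with $z(X)\subset\R^N$. We write $X(y,r)$ for the intersection of $X$ with the open ball of center $y$ and radius $r$.

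\subsection{Wave packets}

Given $\zeta\in\cT_y$, choose $\xi\in\H_\infty$ such that $v=\xi(y)$ has norm one. Define $\ell_\zeta\in\H_{-\infty}$ by $\langle\ell_\zeta,\eta\rangle=\zeta((\xi|\eta))$. For self-adjoint $a\in\A$ the Leibniz rule gives
\begin{equation}\label{jet}
(a-a(y))\ell_\zeta=\zeta(a)\ell_v .
\end{equation}
If $\zeta(z)=0$, then $\ell_\zeta\in S_y$ by Lemma \ref{taylor}, and so $\zeta=0$. Thus $\zeta\mapsto\zeta(z)$ embeds $\cT_y$ in $\R^N$.

\begin{lma}\label{packets}
$(i)$~One has $\mu(X(y,r))\asymp r^p$, uniformly in $y\in X$ and $0<r\leq1$.

$(ii)$~Let $\zeta\in\cT_y$, and let $w$ be a real linear function of $z-z(y)$ with $\zeta(w)=1$. Then, for $n$ large,
$$
|\ell_\zeta|_{n,\lambda}\gtrsim\lambda\quad(\lambda\geq1),\qquad\int_{X(y,r)}w^2\,d\mu\gtrsim r^{p+2}\quad(0<r\leq1).
$$
\end{lma}
\proof
Fix $n\geq s_0+2$. For a unit vector $v\in S_y$ consider $\psi=\lambda^{4n-p}L^{-4n}\ell_v$. By \eqref{delta}, for integers $0\leq s\leq2n$ and $\ell\in\H_{-2n}$,
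\begin{equation}\label{psi}
\|L^s\psi\|\asymp\lambda^{s-p/2},\qquad|\langle\ell,\psi\rangle|\lesssim|\ell|_{2n,\lambda},\qquad\langle\ell_v,\psi\rangle=|\ell_v|^2_{2n,\lambda}\asymp1 .
\end{equation}
Taking $\ell=\ell_{v'}$ with $v'\in S$ shows that $\sup_X|\psi|\lesssim1$.

$(i)$~We have $(z-z(y))\psi=\lambda^{4n-p}[z,L^{-4n}]\ell_v$, and this has norm $O(\lambda^{-1-p/2})$. So for a large constant $R$, at least half of the integral $\int|\psi|^2d\mu\asymp\lambda^{-p}$ comes from $X(y,R/\lambda)$. As $\psi$ is bounded, this gives the lower bound.

For the upper bound, let $y'\in X(y,\epsilon/\lambda)$, $v'=e(y')v$ and $\ell=\ell_{v'}-\ell_v$. Then $\|\ell\|_{-2n}$ tends to zero with $\epsilon$, uniformly, and $(z-z(y))\ell=(z(y')-z(y))\ell_{v'}$. By \eqref{gronwall}, $|\ell|_{2n,\lambda}$ tends to zero with $\epsilon$, uniformly in $y$, $y'$, $v$ and $\lambda$. So for a small constant $\epsilon$, \eqref{psi} gives $|\psi|\gtrsim1$ on $X(y,\epsilon/\lambda)$. This set therefore has measure $O(\lambda^{-p})$.

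$(ii)$~Take $n$ so large that $\ell_\zeta\in\H_{1-n}$. By \eqref{jet} and \eqref{gronwall} we have $|\ell_\zeta|_{n,\lambda}\lesssim\lambda$. Translate so that $y=0$. Choose a real smooth function $f$ supported in the unit ball, with $f=w$ near $0$ and $|f|\leq|w|$, and put $f_\lambda=f(\lambda z)\in\m_y$. By \eqref{exp} we have $\|\delta^j(f_\lambda)\|\lesssim\lambda^j$. Then \eqref{calc} and \eqref{psi} give $\|L^sf_\lambda\psi\|\lesssim\lambda^{s-p/2}$ for $0\leq s\leq2n$. The function $f_\lambda-\lambda w$ vanishes near $y$, so it lies in $\m_y^2$, and $\zeta(f_\lambda)=\lambda$. Therefore
\begin{align*}
\lambda\asymp\lambda\langle\ell_v,\psi\rangle=\langle\ell_\zeta,f_\lambda\psi\rangle
&\leq\|L^{-n}\ell_\zeta\|\,\|L^{2n}f_\lambda\psi\|^{1/2}\|f_\lambda\psi\|^{1/2}\\
&\lesssim|\ell_\zeta|_{n,\lambda}\,\big(\lambda^{p/2}\|f_\lambda\psi\|\big)^{1/2}.
\end{align*}
The two factors on the last line are $O(\lambda)$ and $O(1)$ respectively. Hence $|\ell_\zeta|_{n,\lambda}\gtrsim\lambda$ and $\|f_\lambda\psi\|^2\gtrsim\lambda^{-p}$. It remains to note that $\|f_\lambda\psi\|^2\lesssim\lambda^2\int_{X(y,1/\lambda)}w^2d\mu$.
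\endproof

\subsection{The fundamental current}

The functional $T\mapsto\ncint T\Lambda^{-p}$ on bounded operators is positive. It vanishes on commutators with $C(X)$, since $[\Lambda^{-p},a]$ is of trace class for $a\in\A$. So for $T\geq0$ and $a\geq0$ we have $0\leq\ncint aT\Lambda^{-p}\leq\|T\|\int a\,d\mu$. It follows that each bounded $T$ has a density $\rho(T)\in L^\infty(X,\mu)$, defined by
$$
\ncint aT\Lambda^{-p}=\int a\,\rho(T)\,d\mu,\qquad a\in C(X).
$$
The map $\rho$ is positive, bounded, unital and $\A$-linear, and it vanishes on $[\OP^0,\A]$.

Let $\theta:X\to\bigwedge^p\R^N$ be the bounded function with components $\rho(\Jac(z_{i_1},\dots,z_{i_p}))$. For smooth functions $f_1,\dots,f_p$ on $\R^N$ we have
$$
\rho\big(\Jac(f_1(z),\dots,f_p(z))\big)=\langle\theta,\nabla f_1\wedge\dots\wedge\nabla f_p\rangle .
$$
For polynomials this is the derivation property of $\Jac$, and the general case follows by continuity. Applying $\rho$ to \eqref{sumjac} gives
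\begin{equation}\label{calib}
\sum_\alpha h_\alpha\langle\theta,\nabla x^1_\alpha\wedge\dots\wedge\nabla x^p_\alpha\rangle=1\quad\text{almost everywhere},
\end{equation}
so that $|\theta|\gtrsim1$ almost everywhere.

We now use Connes' character theorem (\cite[IV.2.$\gamma$, Theorem 8]{C94}, with a complete proof in \cite[Theorem 1.2.5]{SZ}). It states that a regular triple satisfying the dimension condition has a cyclic cocycle ${\rm Ch}$ such that $\ncint\gamma\pi_D(c')\Lambda^{-p}={\rm Ch}(c')$ for every Hochschild $p$-cycle $c'$ of $\A$. The antisymmetrization of $1\otimes a_1\otimes\dots\otimes a_p$ in the $a_j$ lies, up to a boundary, in the range of the operator $B$ of cyclic homology. It is therefore annihilated by cyclic cocycles. Thus the current $\theta\mu$ is closed:
\begin{equation}\label{closed}
\int\langle\theta,\nabla f_1\wedge\dots\wedge\nabla f_p\rangle\,d\mu=0 .
\end{equation}

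Call $y$ a {\em Lebesgue point} if $\int_{X(y,r)}|\theta-\theta_y|\,d\mu=o(r^p)$ for some constant $\theta_y$. By the differentiation theorem for Radon measures, almost every $y$ is a Lebesgue point, with $\theta_y=\theta(y)$. We study such points by means of tangent measures in the sense of Preiss \cite{Preiss}.

\begin{lma}\label{blowup}
Let $y$ be a Lebesgue point. Then $\theta_y$ is a nonzero element of $\bigwedge^pW$ for a $p$-dimensional subspace $W\subset\R^N$. Each vector of $W$ is a limit of vectors $(y_i-y)/r_i$ with $y_i\in X$ and $r_i\to0$. Moreover $\zeta(z)\in W$ for all $\zeta\in\cT_y$, so that $\dim\cT_y\leq p$.
\end{lma}
\proof
Take $y=0$, and let $\mu_r(V)=r^{-p}\mu(rV)$. By Lemma \ref{packets}$(i)$, a sequence $\mu_{r_i}$ with $r_i\to0$ converges vaguely to a measure $\nu$. Its support contains $0$, and every ball of radius $s>0$ centered on the support has measure $\asymp s^p$. Consequently, for $R\geq s$, an $s$-separated subset of $\supp\nu$ has $O((R/s)^p)$ points of norm at most $R$.

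In \eqref{closed} take $f_1=f(\cdot/r_i)$ with $f$ compactly supported, and take $f_2,\dots,f_p$ linear. Multiplying by $r_i^{1-p}$ and passing to the limit gives
$$
\int\langle\theta_y,\nabla f\wedge\beta\rangle\,d\nu=0,\qquad\beta\in{\textstyle\bigwedge^{p-1}}\R^N .
$$
So $\nu$ is invariant under translation by the span $W$ of the contractions of $\theta_y$ with all $\beta$. This is the smallest subspace with $\theta_y\in\bigwedge^pW$. As $\theta_y\neq0$, its dimension is at least $p$.

Suppose that $\supp\nu$ contains $l$ distinct translates of $W$. Choose $s$ smaller than their mutual distances, and let $R\to\infty$ in the bound on separated sets. We find that $\dim W=p$, and that $l$ is bounded by a constant. Thus $\supp\nu$ is a finite union of translates of $W$, one of which is $W$. This proves the first two assertions.

It also shows that $\supp\nu$ agrees with $W$ in a closed ball of some radius $s>0$ around $0$. If $w$ is linear and vanishes on $W$, it follows that $r_i^{-p-2}\int_{X(0,sr_i)}w^2d\mu\to0$. By Lemma \ref{packets}$(ii)$ we get $\zeta(w)=0$ for all $\zeta\in\cT_y$.
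\endproof

\subsection{Local charts}

\begin{prop}\label{chart}
If $\dim\cT_y\leq p$, then $y$ is smooth.
\end{prop}
\proof
After an affine change of coordinates we have $y=0$ and $z=(x,u)\in\R^p\times\R^{N-p}$, with $\zeta(u)=0$ for all $\zeta\in\cT_y$. By the Hahn--Banach theorem each $u_j$ lies in the closure of $\m_y^2$. Fix $k\geq2$.

{\em Injectivity.} Choose $u'_j\in\m_y^2$ with $q_k(u_j-u_j')$ small. At a point $y'$, expand $u_j-u'_j$ by Lemma \ref{taylor}, and expand $u_j'$ by multiplying the expansions of its factors. These factors vanish at $y$, so the linear part of the result is small when $y'$ is close to $y$. Write $\Delta a=a(y'')-a(y')$. For $y',y''$ in a small neighborhood of $y$ we obtain, uniformly,
$$
\Delta u=P_{y'}(\Delta z)+O(|\Delta z|^k).
$$
Here the real polynomial map $P_{y'}$ has degree less than $k$, bounded coefficients, no constant term, and a linear part of norm at most $1/4$. On the closure of a smaller open neighborhood $U$ this gives $|\Delta u|\leq|\Delta z|/2$, and hence
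\begin{equation}\label{lip}
|\Delta z|\leq2|\Delta x| .
\end{equation}
In particular $x$ is injective on $\overline U$. Now solve the linear part of the expansion for $\Delta u$, and substitute the result into itself $k$ times. This expresses $\Delta u$ as a polynomial in $\Delta x$ with bounded coefficients, up to $O(|\Delta x|^k)$. By Lemma \ref{taylor}, for every $a\in\A$ the difference $\Delta a$ is then a polynomial in $\Delta x$ of degree less than $k$, depending on $y'$, up to an error $O(|\Delta x|^k)$ which is uniform on $U$.

{\em Openness.} Let $V$ be an open ball around $0$ in $\R^p$ which does not meet $x(\partial U)$, and put $\theta^x=\langle\theta,\nabla x^1\wedge\dots\wedge\nabla x^p\rangle$. For $f\in C_c^\infty(V)$ the set $U\cap x^{-1}(\supp f)$ is compact. So some smooth function on $\R^N$ agrees with $f(x)$ near $U$ and vanishes near $X\setminus U$. Inserting it in \eqref{closed}, together with $p-1$ of the $x^j$, we get
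$$
\int_U(\partial_jf)(x)\,\theta^x\,d\mu=0,\qquad j=1,\dots,p .
$$
Thus the image of $\theta^x\mu|_U$ under $x$ is a constant multiple of Lebesgue measure on $V$. At a Lebesgue point in $U$, Lemma \ref{blowup} and \eqref{lip} show that $x$ is injective on the plane $W$. Hence $\theta^x\neq0$ almost everywhere in $U$. Since $x$ is injective on $U$, the constant is not zero. So $x(U)\cap V=x(\overline U)\cap V$ is dense and closed in $V$, and $x$ maps $U\cap x^{-1}(V)$ homeomorphically onto $V$.

{\em Smoothness.} Regard $a\in\A$ as a function on $V$. By the expansion above, its $k$-th differences with step $h\in\R^p$ are $O(|h|^k)$. So its distributional derivatives of order $k$ are bounded, and it is of class $C^{k-1}$. Thus, in a neighborhood of $y$ which may depend on $k$, the set $X$ is a $p$-dimensional $C^{k-1}$ submanifold of $\R^N$, on which all elements of $\A$ are $C^{k-1}$.

Take $k=2$, and let $y'$ be any point of the corresponding neighborhood. A linear function of $z-z(y')$ which vanishes on the tangent plane at $y'$ is $o(r)$ on $X(y',r)$. By Lemma \ref{packets} it is killed by $\cT_{y'}$, so $\dim\cT_{y'}\leq p$. The argument therefore applies at every such $y'$ and for every $k$. Hence $y$ is smooth.
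\endproof

\proof[Proof of Theorem \ref{recon}]
$(i)$~By Lemma \ref{blowup} and Proposition \ref{chart} every Lebesgue point is smooth, so $X_0$ has full measure. At a smooth point $\dim\cT_y\leq p$, so the charts constructed above cover $X_0$. In each of them $\theta^x$ has a constant sign almost everywhere. By Lemma \ref{blowup}, $\theta$ is almost everywhere tangent to $X_0$, so $\theta^x$ changes by the Jacobian determinant from one chart to another. The charts with $\theta^x>0$ thus orient $X_0$.

$(ii)$~Let $y$ be smooth, with chart $x$. By Hadamard's lemma and the inclusion $C_c^\infty(X_0)\subset\A$, every $a\in\A$ is an affine function of $x$ modulo $\m_y^2$. By the derivation property, a Jacobian with one argument in $\m_y^2$ lies in $\J_y$. So \eqref{sumjac} gives $t\Jac(x)-1\in\J_y$ for a real number $t$, which we absorb in $x^1$.

Conversely, assume \eqref{single}. Apply Lemma \ref{euler} to the cycle for which $T=\Jac(x)$. Since $F\J_yF\subset\J_y+\OP^{-1}$, we get $B_1,\dots,B_p\in\OP^1$ with
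$$
p-\sum_j[B_j,x^j]\in\J_y,\qquad\Lambda-\sum_jB_j\delta(x^j)\in\J_y\Lambda+\OP^0 .
$$
This is \eqref{two}, with the commutators $[R,w]$ replaced by separate terms $wR$ and $Rw$, where $R\in\OP^0$ and $w=w^*\in\m_y$. Accordingly, in \eqref{basic} the commutators $[Rf,w]$, for $f=g$ or $f=\Lambda g'$, are replaced by terms $wRf$ and $Rfw$, and the error has the same form as before. The proof of Lemma \ref{mono} estimates such terms separately. So \eqref{monoineq} holds at the point $y$, with the $p$ functions $x^j$ and these elements $w$.

Let $\zeta\in\cT_y$ satisfy $\zeta(x)=0$. By \eqref{jet} and \eqref{delta} we get, for $n$ large,
$$
\big|\partial_\lambda|\ell_\zeta|_{n,\lambda}\big|\lesssim\lambda^{-2}|\ell_\zeta|_{n,\lambda}+\lambda^{-1}.
$$
Hence $|\ell_\zeta|_{n,\lambda}=O(\log\lambda)$ as $\lambda\to\infty$, and Lemma \ref{packets}$(ii)$ forces $\zeta=0$. Thus $\cT_y$ embeds in $\R^p$, and $y$ is smooth by Proposition \ref{chart}. Finally, $X_0=X$ means that $X$ is a closed $p$-manifold and that $\A=C^\infty(X)$.
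\endproof

\begin{corl}\label{cases}
In each of the following cases, $\A=C^\infty(X)$ for a closed oriented $p$-manifold $X$.

$(i)$~For every $y$, the element $\sum_\alpha h_\alpha(y)\,x_\alpha^1\wedge\dots\wedge x_\alpha^p$ is decomposable in the exterior algebra of the real span of the $x^j_\alpha$. This is automatic if $p=1$, or if this span has dimension at most $p+1$.

$(ii)$~All Jacobians commute with $\A$. This holds in particular under the first order condition.
\end{corl}
\proof
$(i)$~If the element equals $x^1\wedge\dots\wedge x^p$, then $\Jac(x)=\sum_\alpha h_\alpha(y)\Jac(x_\alpha)$, and \eqref{single} follows from \eqref{sumjac}.

$(ii)$~A Jacobian is then an endomorphism of the module $\H_\infty$, and so a continuous endomorphism of $S$. We show that $\rho(T)$ is continuous for any such self-adjoint $T$. Adding a constant, we may assume $T\geq0$. For $a\in C(X)$ and $n$ large,
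$$
\lambda^{2n-p}\tr(aTL^{-2n})=\int a(y)\sum_v|\ell_{T(y)^{1/2}v}|^2_{n,\lambda}\,d\mu(y),
$$
where $v$ runs through an orthonormal basis of $S_y$. The sum over $v$ is continuous in $y$, and it converges uniformly as $\lambda\to\infty$ by the remark after \eqref{delta}. By Theorem \ref{weyl} the left side converges to a fixed positive multiple of $\tau(aT)=\int a\rho(T)\,d\mu$. So $\rho(T)$ is continuous. Hence $\theta$ is continuous, and every point is a Lebesgue point.
\endproof

Case $(ii)$ recovers \cite[Theorem 1.1]{C13}. Case $(i)$ covers the one-sided higher Heisenberg relation of Chamseddine, Connes and Mukhanov \cite{CCM}. This relation is \eqref{sumjac}, with equality, for a multiple of the volume form of the sphere, written in $p+1$ self-adjoint functions $Y^j$ with $\sum(Y^j)^2=1$. By \eqref{calib} the pullback of this form to the manifold $X$ vanishes nowhere. So $Y:X\to S^p$ is a covering, and for $p\geq2$ the space $X$ is a disjoint union of spheres. In \cite{CCM} this conclusion is reached for the Dirac operator of a given spin manifold. Here neither the manifold nor the locality of $D$ is assumed.

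\section{A nonlocal model on the two-torus}

We finish by showing that our hypotheses allow more than bounded perturbations of differential operators. Let $\A=C^\infty(\mathbb T^2)$ act in $\H=L^2(\mathbb T^2)\otimes\C^2$. Let $u_1,u_2$ be its standard unitary generators, and let $N_1,N_2$ be the corresponding momenta, so that $[N_j,u_k]=\delta_{jk}u_k$. Given a function $f:\Z\to\R$ with bounded increments, put
$$
D=\sigma_1N_1+\sigma_2\big(N_2+f(N_1)\big),\qquad\gamma=\sigma_3,
$$
where the $\sigma_j$ are the Pauli matrices.

\begin{prop}
This triple satisfies the hypotheses of Theorem \ref{recon} with $p=2$, and $\pi_D(c)=\gamma$ holds exactly for
$$
c=\tfrac1{2i}\,u_1^*u_2^*\otimes(u_1\otimes u_2-u_2\otimes u_1).
$$
For $f(k)=|k|$, no bounded perturbation of $D$ satisfies the first order condition.
\end{prop}
\proof
The operator $\Lambda$ is the scalar Fourier multiplier $(1+k_1^2+(k_2+f(k_1))^2)^{1/2}$. This function is Lipschitz on $\Z^2$ and comparable to $1+|k|$. The dimension condition follows, and $\H_\infty=\A^2$. For $a=u_1^{k_1}u_2^{k_2}$, the operators $\delta^j(a)$ and $\delta^j(da)$ are weighted shifts of norm $O((1+|k|)^{j+1})$. This gives regularity. Translations of the torus commute with $D$, so $\mu$ is a positive multiple of Lebesgue measure. After rescaling the basis of $\A^2$, this gives absolute continuity. Next,
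$$
du_1=u_1\big(\sigma_1+\sigma_2(f(N_1+1)-f(N_1))\big),\qquad du_2=u_2\sigma_2 .
$$
Hence $[du_1,du_2]=2i\,u_1u_2\sigma_3$, and $\pi_D(c)=\gamma$.

Let $f(k)=|k|$, and suppose that $D+K$ satisfies \eqref{first} for some bounded $K$. Then $u_1^{-k}(D+K)u_1^k$ is an affine function of $k\in\Z$. Therefore
$$
u_1^{-k}Du_1^k+u_1^kDu_1^{-k}-2D=\sigma_2\big(|N_1+k|+|N_1-k|-2|N_1|\big)
$$
has norm at most $4\|K\|$. But its norm is $2|k|$, which is a contradiction for large $k$.
\endproof

For $f(k)=|k|$, the symbol of $D$ is obtained from the flat one by a homogeneous, area preserving and nonlinear map of momentum space. The unit ball of momenta is no longer an ellipse, while the manifold and its volume are unchanged. So in this model dropping the first order condition loses the Riemannian character of the symbol of $|D|$, and keeps the smooth structure and Weyl's law.

\end{document}
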